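\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\NS}{NS}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Semistable Sheaves on Rational Surfaces]{The Existence of Semistable Sheaves on Rational Surfaces with Arbitrary Polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

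\begin{abstract}
Let $X$ be a smooth complex projective rational surface, and let $H$ be any ample divisor on $X$. We study which Chern characters belong to $H$-semistable sheaves. We prove that the answer is unchanged under deformations of $(X,H)$, although the moduli spaces can be obstructed and disconnected. In rank two, we give a complete numerical classification for slope semistability. In every rank, we compute the least discriminant of a slope semistable sheaf up to an error of at most $1$, uniformly in the surface, the polarization and the rank. The resulting Bogomolov inequality is described by a Delaunay decomposition.
\end{abstract}
\maketitle

\section{Introduction}

In this paper, we study the existence problem for semistable sheaves on rational surfaces, with no restriction on the surface or on the polarization.

The problem asks for the Chern characters of the semistable sheaves on a polarized surface $(X,H)$. Bogomolov's inequality says that the discriminant is nonnegative. Stable sheaves exist once the discriminant is large in terms of $X$, $H$, the rank and the first Chern class (e.g.\ \cite{LQ}). The difficulty is to locate the threshold.

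Dr\'ezet and Le Potier found it on $\PP^2$ \cite{DLP}. Their work was extended to the quadric by Rudakov \cite{Ru}, to Hirzebruch surfaces by Coskun and Huizenga \cite{CH1}, and to anticanonically polarized del Pezzo surfaces of degree at least three by Levine and Zhang \cite{LZ}. On further blowups, there are results for polarizations near the class of a line or of a fiber (e.g.\ \cite{ACM}, \cite{Zh}). In these situations $K_X\cdot H<0$, so stable sheaves are unobstructed. Under the slightly stronger hypothesis of Walter \cite{Wa}, they lie in one irreducible stack, and it suffices to examine its general member.

On a blowup of $\PP^2$ at ten or more points, there can be ample divisors with $K_X\cdot H>0$, and this approach is no longer available. Coskun and Huizenga showed that the moduli spaces can then be disconnected, with components of different dimensions, already in rank two \cite{CH2}. Part of their analysis depends on the Segre--Harbourne--Gimigliano--Hirschowitz conjecture. One might therefore expect existence to depend on the position of the points. Our first result shows that it does not.

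\begin{theorem}\label{thm:deform}
Let $\XX\to T$ be a smooth projective family of rational surfaces over a connected variety. Fix a relatively ample line bundle $\mathcal H$, a line bundle $\mathcal L$, and integers $r>0$ and $c_2$. If one fiber $X_t$ carries a $\mu_{\mathcal H_t}$-semistable sheaf of rank $r$ with Chern classes $c_1(\mathcal L_t)$ and $c_2$, then every fiber does. The same holds for Gieseker semistable sheaves.
\end{theorem}

In particular, if a class $a\ell-\sum h_ke_k$ is ample on two blowups of $\PP^2$ at $n$ points, then the two surfaces have the same semistable characters for that class.

Our second result locates the threshold. Write $\nu=c_1/r$ and $\Delta=\frac12\nu^2-\ch_2/r$. The minimal model program with scaling of $H$ leads to a birational morphism $\rho:X\to Y$, where $Y$ is $\PP^2$ or a Hirzebruch surface (Sec.~\ref{subsec:mmp}). Let $A$ be the pullback of a line or of a fiber, respectively. Let $e_1,\dots,e_n$ be the total transforms of the exceptional curves of $\rho$, and put
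$$\beta(\nu)=\frac12\sum_{k=1}^n\{\nu\cdot e_k\}\bigl(1-\{\nu\cdot e_k\}\bigr),$$
where the braces denote fractional parts.

\begin{definition}\label{def:block}
A \emph{block} is a character $w$ of positive rank with $\Delta(w)\geq\beta(\nu(w))$. If $Y$ is a Hirzebruch surface, we also require $\nu(w)\cdot A\in\ZZ$. A \emph{block decomposition} of $v$ is an expression $v=v_1+\dots+v_b$ as a sum of blocks such that
$$\mu_A(v_1)\geq\dots\geq\mu_A(v_b)\quad\text{and}\quad\mu_H(v_1+\dots+v_i)\leq\mu_H(v)\text{ for all }i.$$
Let $\Delta_H(r,c)$ be the least discriminant of a character of rank $r$ and first Chern class $c$ which has a block decomposition.
\end{definition}

This number is found by a finite search in the lattice $\NS(X)$ (Sec.~\ref{subsec:delaunay}).

\begin{theorem}\label{thm:main}
Let $H$ be an ample divisor on a rational surface $X$, and let $v$ be a character of rank $r>0$ and first Chern class $c$.
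\begin{enumerate}
\item If $\Delta(v)<\Delta_H(r,c)$, there is no $\mu_H$-semistable sheaf of character $v$.
\item If $\Delta(v)\geq\Delta_H(r,c)+1$, there is a $\mu_H$-semistable sheaf of character $v$. If moreover $H$ lies on no wall for $v$, there is a Gieseker semistable sheaf of character $v$.
\end{enumerate}
\end{theorem}

The bound has a closed form when the rank is allowed to vary. Give $H^\perp\subset\NS(X)_\RR$ the Euclidean norm $\|x\|^2=-x^2$. Let $p$ be the projection onto $H^\perp$ along $A$, and consider the lattice $\Lambda=p(\NS(X))$. Take a cell of the Delaunay decomposition of $\Lambda$ containing $p(\nu)$, let $o$ and $R$ be the center and radius of its circumscribed empty sphere, and set
$$\delta_H(\nu)=\tfrac12\left(R^2-\|p(\nu)-o\|^2\right).$$

\begin{cor}\label{cor:delaunay}
Every $\mu_H$-semistable sheaf on $X$ satisfies $\Delta\geq\delta_H(\nu)$. Conversely, every rational pair $(\nu,\Delta)$ with $\Delta\geq\delta_H(\nu)+1$ is realized by $\mu_H$-semistable sheaves of all sufficiently divisible ranks.
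\end{cor}

The function $\delta_H$ takes arbitrarily large values as $X$ varies, and the constant $1$ cannot be lowered (Sec.~\ref{sec:examples}).

In rank two, we remove the error term. Suppose $X\neq\PP^2$, and let $F$ be the fiber class of any morphism $X\to\PP^1$ with general fiber $\PP^1$. For a character $v$ of rank two and first Chern class $c$, put
$$\mathcal D=\{D\in c+2\NS(X):D\cdot F\geq0,\ D\cdot H\leq0,\ D^2\geq-8\Delta(v)\}.$$
The function $D\cdot F$ is bounded on $\mathcal D$. Call $D\in\mathcal D$ \emph{rigid} if $D\cdot H<0$, $D^2=-8\Delta(v)$ and $\chi(\OO(D))=0$.

\begin{theorem}\label{thm:ranktwo}
There is a $\mu_H$-semistable sheaf of character $v$ if and only if $\mathcal D$ is nonempty and none of the classes maximizing $D\cdot F$ on $\mathcal D$ is rigid.
\end{theorem}

For $r\geq3$, our results fall short of a full classification. They place the least second Chern class among $r+1$ explicit consecutive integers and show that it is a deformation invariant, but they do not say which of these integers it is.

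We summarize the proof of Theorem~\ref{thm:main}. Running the minimal model program backwards joins $A$ to $H$ by a path, each segment of which points in the anticanonical direction of some model of $X$. When a sheaf is destabilized along this path, we reverse the destabilizing extension. If $\Delta\geq1$, Riemann--Roch forces a nonsplit reversed extension to exist, whatever the groups $\Ext^2$ may be. The new sheaf need not be a deformation of the old one, so irreducibility plays no role. We carry all the blocks along the path at once, and take the direct sum of two neighbors whenever their slopes meet.

Reversing extensions at a wall is a standard device \cite{Qi}. Yoshioka used estimates of Euler characteristics to carry nonemptiness across walls on certain irrational ruled surfaces \cite{Yo}. The special role of the anticanonical polarization on del Pezzo surfaces is also well known; see \cite{CH1} and \cite{LZ}. The filtration behind Theorems~\ref{thm:deform} and~\ref{thm:ranktwo} goes back, in rank two, to Brosius \cite{Br}; see also \cite{ACM}.

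\subsection{Organization}
In Sec.~\ref{sec:prelim}, we collect the background on stability and blowups. In Sec.~\ref{sec:deform}, we prove Theorem~\ref{thm:deform}. In Sec.~\ref{sec:walls}, we move semistable characters in the anticanonical direction. In Sec.~\ref{sec:existence}, we deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:delaunay}. In Sec.~\ref{sec:ranktwo}, we treat rank two. Finally, Sec.~\ref{sec:examples} contains examples.

\section{Preliminaries}\label{sec:prelim}

In this section, we fix notation and recall standard facts, for which our reference is \cite{HL}. Surfaces are smooth, projective and rational over $\CC$. Polarizations may be $\QQ$-divisors, and semistable sheaves are torsion free.

\subsection{Slopes and discriminants}
A \emph{character} on a surface $S$ is a triple $v=(r,c_1,\ch_2)$ with $r\in\ZZ$, $c_1\in\NS(S)$ and $c_2=\frac12c_1^2-\ch_2\in\ZZ$. For $r>0$ and a divisor $B$, put $\mu_B(v)=\nu(v)\cdot B$. If $v=\sum v_i$ and each $v_i$ has rank $r_i>0$, then
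\begin{equation}\label{eq:sum}
\Delta(v)=\sum_i\frac{r_i}{r}\left(\Delta(v_i)-\frac12\bigl(\nu(v_i)-\nu(v)\bigr)^2\right).
\end{equation}
Riemann--Roch reads
\begin{equation}\label{eq:RR}
\chi(G,Q)=\rk(G)\rk(Q)\left(1+\frac{D^2-K_S\cdot D}{2}-\Delta(G)-\Delta(Q)\right),
\end{equation}
where $D=\nu(Q)-\nu(G)$.

\subsection{Stability}
Let $B$ be a nonzero nef $\QQ$-divisor. A torsion free sheaf $V$ is \emph{$\mu_B$-semistable} if $\mu_B(N)\leq\mu_B(V)$ for all nonzero $N\subset V$. We call a character \emph{$B$-semistable} if it is the character of such a sheaf.

By the Hodge index theorem, $D\cdot B=0$ implies $D^2\leq0$. A torsion free sheaf $V$ with $\Delta(V)<0$ has a subsheaf $N$ with $\nu(N)-\nu(V)$ in the open positive cone \cite[Thm.~7.3.3]{HL}. Hence Bogomolov's inequality $\Delta\geq0$ holds for $\mu_B$-semistable sheaves.

An \emph{elementary modification} of $V$ is the kernel of a surjection $V\to\OO_x$ onto the structure sheaf of a point. It has the same rank and first Chern class as $V$, and its discriminant is larger by $1/r$. Elementary modifications and double duals preserve $\mu_B$-semistability.

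\subsection{Walls}\label{subsec:walls}
A \emph{wall} for $v$ is a hyperplane $\xi^\perp$ in the ample cone, where $\xi\in\NS(S)$ and $-\frac12r^4\Delta(v)\leq\xi^2<0$. The walls for $v$ are locally finite. Suppose that $B$ is ample, that $V$ is $\mu_B$-semistable of character $v$, and that $N\subset V$ has the same $B$-slope. Then $\xi=rc_1(N)-\rk(N)c_1(V)$ is either zero or defines a wall through $B$ \cite[Sec.~4.C]{HL}.

We also use the following observation. A saturated subsheaf which destabilizes $V$ somewhere on a closed segment of ample classes does so at an endpoint. By Grothendieck's lemma \cite[Lemma~1.7.9]{HL}, such subsheaves have finitely many ranks and first Chern classes. Thus, on a segment with rational endpoints, the semistability of $V$ is given by finitely many weak rational linear inequalities.

\subsection{Birational morphisms}
Let $\rho:S\to\bar S$ be a birational morphism, written as a sequence of blowups. The total transforms $e_k$ of the exceptional curves satisfy $e_j\cdot e_k=-\delta_{jk}$, are orthogonal to $\rho^*\NS(\bar S)$, and give $K_S=\rho^*K_{\bar S}+\sum e_k$. Define $\beta$ by the formula in the introduction.

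\begin{lemma}\label{lem:blowup}
Let $\bar B$ be a nonzero nef $\QQ$-divisor on $\bar S$, and let $B=\rho^*\bar B$.
\begin{enumerate}
\item A $\mu_B$-semistable sheaf $V$ satisfies $\Delta(V)\geq\beta(\nu(V))$.
\item Let $\bar w$ be a $\bar B$-semistable character of rank $r$, and let $\Gamma_1,\dots,\Gamma_r\in\bigoplus\ZZ e_k$. Then
$$w=\rho^*\bar w+\sum_{a=1}^r\bigl(\ch\OO(\Gamma_a)-1\bigr)$$
is $B$-semistable, and $\Delta(w)\geq\Delta(\bar w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $B$-degree of a sheaf depends only on its restriction to the complement of the exceptional locus. So if torsion free sheaves on $S$ and $\bar S$ agree there, one is semistable exactly when the other is.

(1) After twisting by an exceptional divisor, we have $\nu(V)=\rho^*\bar\nu+\sum x_ke_k$ with $0\leq x_k<1$. The sheaf $\bar V=(\rho_*V)^{**}$ is semistable, so $\Delta(\bar V)\geq0$. Since $R^1\rho_*V$ has finite length, $\chi(V)\leq\chi(\rho_*V)\leq\chi(\bar V)$. By \eqref{eq:RR}, this says that $\Delta(V)\geq\Delta(\bar V)+\frac12\sum x_k(1-x_k)$.

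(2) Let $\bar V$ be the double dual of a semistable sheaf of character $\bar w$. Trivialize it on an open set $U$ containing the finitely many points over which $\rho$ is not an isomorphism. Glue $\bigoplus\OO(\Gamma_a)$ on $\rho^{-1}(U)$ to $\rho^*\bar V$ on the complement of the exceptional locus. The result is $\mu_B$-semistable of character $\rho^*\ch\bar V+\sum(\ch\OO(\Gamma_a)-1)$. Elementary modifications then give the character $w$. If $\Gamma$ is the average of the $\Gamma_a$, a direct computation gives
\begin{equation}\label{eq:variance}
\Delta(w)=\Delta(\bar w)-\frac1{2r}\sum_a(\Gamma_a-\Gamma)^2,
\end{equation}
and the last term is nonnegative.
\end{proof}

A list of integers with mean $x$ has variance at least $\{x\}(1-\{x\})$, with equality when its members differ by at most one. Therefore $-\frac1{2r}\sum(\Gamma_a-\Gamma)^2\geq\beta(\Gamma)$. Equality holds if, for each $k$, the coefficients of $e_k$ in the $\Gamma_a$ differ by at most one. We then call the $\Gamma_a$ \emph{balanced}.

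\section{Deformations of the Surface}\label{sec:deform}

In this section, we prove Theorem~\ref{thm:deform}. The point is that a sheaf with nonzero obstruction space can still be deformed one rank one piece at a time.

Let $X\neq\PP^2$, and let $F$ be the fiber class of a morphism $X\to\PP^1$ with general fiber $\PP^1$. Then $F$ is nef and $K_X\cdot F=-2$. The generic fiber is a projective line by Tsen's theorem, so a torsion free sheaf $V$ splits on it into line bundles. Ordering them by degree and taking saturations gives a filtration $0=V_0\subset\dots\subset V_r=V$ with
\begin{equation}\label{eq:flag}
V_i/V_{i-1}=L_i\otimes I_{Z_i},\qquad L_1\cdot F\geq\dots\geq L_r\cdot F,
\end{equation}
where the $L_i$ are line bundles and the $Z_i$ are finite subschemes.

\begin{prop}\label{prop:extend}
Let $\XX$ be smooth and projective over $R=\CC[[t]]$, with special fiber a rational surface $X\neq\PP^2$. Every torsion free sheaf $V$ on $X$ extends to an $R$-flat coherent sheaf on $\XX$.
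\end{prop}

\begin{proof}
Put $G_i=V_i/V_{i-1}$. The line bundle $L_i$ extends because $H^2(\OO_X)=0$. The subscheme $Z_i$ extends flatly because the relative Hilbert scheme of points of a smooth family of surfaces is smooth \cite{Fo}. So $G_i$ has a flat extension $\mathcal G_i$.

For $i<j$, we have $(L_j+K_X-L_i)\cdot F<0$. Hence
$$\Ext^2(G_j,G_i)=\Hom(G_i,G_j\otimes K_X)^*=0,$$
and so $\Ext^2(G_j,V_{j-1})=0$. Suppose that $V_{j-1}$ has a flat extension $\mathcal V_{j-1}$, and put $M=\Ext^2_\XX(\mathcal G_j,\mathcal V_{j-1})$. Multiplication by $t$ on $\mathcal V_{j-1}$ gives the exact sequence
$$\Ext^1_\XX(\mathcal G_j,\mathcal V_{j-1})\to\Ext^1_X(G_j,V_{j-1})\to M\xrightarrow{t}M\to0.$$
The $R$-module $M$ is finitely generated, so it vanishes by Nakayama's lemma. Thus the extension class of $V_j$ lifts, and the lift defines a flat extension of $V_j$. We conclude by induction on $j$.
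\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deform}]
Joining two points of $T$ by a chain of curves and normalizing, we may assume that $T$ is a smooth irreducible curve. If one fiber is $\PP^2$, then all are, and there is nothing to prove.

Otherwise, extend a semistable sheaf on $X_t$ over $\widehat\OO_{T,t}$ by Proposition~\ref{prop:extend}. The determinant of the extension is $\mathcal L$, since $H^1(\OO_{X_t})=0$. Its generic fiber is semistable, since both kinds of semistability are open. The semistable sheaves with the given invariants form a bounded family, so they are parametrized by a $T$-scheme of finite type. We have shown that this scheme dominates $T$. Hence there is such a sheaf over a finite extension of $\CC(T)$. Langton's theorem, which holds for both kinds of semistability (\cite{La}, \cite[Thm.~2.B.1]{HL}), provides a semistable specialization over every point of $T$.
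\end{proof}

The blowups of $\PP^2$ at $n$ ordered points, possibly infinitely near, form a smooth family over an irreducible base. The locus on which a given class is ample is open, hence connected. This proves the assertion following Theorem~\ref{thm:deform}.

\section{Crossing Walls in the Anticanonical Direction}\label{sec:walls}

In this section, we show that a character with $\Delta\geq1$ stays semistable as the polarization moves in the direction of $-K_S$. In the next section, we apply this on each model of $X$.

Fix a surface $S$, a nonzero nef $\QQ$-divisor $B$, and an ample $\QQ$-divisor $H$ such that
\begin{equation}\label{eq:direction}
H=\alpha B-tK_S,\qquad\alpha\geq0,\quad t>0.
\end{equation}
Put $B_s=(1-s)B+sH$, which is ample for $0<s\leq1$. If $s<1$, $D\cdot B_s=0$ and $D\cdot H<0$, then $D\cdot B\geq0$. By \eqref{eq:direction} and the Hodge index theorem, such a class satisfies
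\begin{equation}\label{eq:sign}
K_S\cdot D>0\quad\text{and}\quad D^2\leq0.
\end{equation}

\subsection{Reversing an extension}
Slope stability ignores finite sets, so we need extensions which stay nonsplit after finitely many points are removed. Call an open set \emph{cofinite} if its complement is finite.

\begin{lemma}\label{lem:reverse}
Let $G$ and $Q$ be torsion free sheaves with $\chi(G,Q)<0$. There is a torsion free sheaf $V'$ of character $\ch G+\ch Q$ and, over some cofinite open set $U$, an exact sequence
$$0\to Q|_U\to V'|_U\to G|_U\to0$$
which does not split on any cofinite open subset of $U$.
\end{lemma}

\begin{proof}
Let $k_G$ and $k_Q$ be the colengths of $G$ and $Q$ in their double duals, and put $k=k_G+k_Q$. Then
$$\chi(G^{**},Q^{**})-k\max(\rk G,\rk Q)\leq\chi(G^{**},Q^{**})-k_G\rk Q-k_Q\rk G=\chi(G,Q)<0.$$
Suppose that $\rk Q\geq\rk G$, and choose $G'\subset G^{**}$ of colength $k$. Then $\chi(G',Q^{**})<0$, so there is a nonsplit extension
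$$0\to Q^{**}\to V'\to G'\to0.$$
It has the required character. A retraction $V'\to Q^{**}$ over a cofinite open set would extend to $S$, because $Q^{**}$ is locally free. So there is no such retraction.

If $\rk G>\rk Q$, use $\chi(Q^*,G^*)=\chi(G^{**},Q^{**})$ and choose $Q'\subset Q^*$ of colength $k$. The same argument gives an extension $0\to G^*\to W\to Q'\to0$ which splits on no cofinite open set. The dual $W^*$ has the required rank and first Chern class, and $\ch_2(W^*)\geq\ch_2(W)=\ch_2G+\ch_2Q$. We obtain $V'$ from $W^*$ by elementary modifications.
\end{proof}

\begin{lemma}\label{lem:onewall}
Let $s\in[0,1)$ be rational, and let $w$ be a $B_s$-semistable character with $\Delta(w)\geq1$. There is a sheaf of character $w$ which is $\mu_{B_u}$-semistable for all $u$ in some interval $[s,s+\epsilon]$ with $\epsilon>0$.
\end{lemma}

\begin{proof}
Consider the additive functions
$$d(N)=c_1(N)\cdot B_s-\rk(N)\mu_{B_s}(w),\qquad\theta(N)=c_1(N)\cdot H-\rk(N)\mu_H(w).$$
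They take values in a discrete subgroup of $\QQ$, and $\theta$ is bounded above on the subsheaves of a fixed sheaf. For a $\mu_{B_s}$-semistable sheaf $V$ of character $w$, let $m(V)\geq0$ be the maximum of $\theta$ on the subsheaves with $d=0$. Let $q(V)$ be the largest rank of such a subsheaf attaining the maximum. Choose $V$ so that $(m(V),q(V))$ is lexicographically least.

It is enough to prove that $m(V)=0$. Indeed, $\theta$ is then nonpositive on the subsheaves with $d=0$. On the other subsheaves, $d$ is bounded above by a negative constant and $\theta$ is bounded above, so they do not destabilize for $u$ close to $s$. Suppose, then, that $m=m(V)>0$.

\textit{Step 1: The destabilizing sequence.}
Choose $G\subset V$ of rank $q(V)$ with $d(G)=0$ and $\theta(G)=m$. Saturating does not decrease $d$ or $\theta$, so we may take $G$ saturated. Then $G$ and $Q=V/G$ are nonzero and $\mu_{B_s}$-semistable of the same slope. By considering preimages in $V$, we see that
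\begin{equation}\label{eq:negative}
\theta(N)<0\text{ for every nonzero }N\subset Q\text{ with }d(N)=0.
\end{equation}

\textit{Step 2: The Euler characteristic.}
The class $D=\nu(Q)-\nu(G)$ has $D\cdot B_s=0$ and $D\cdot H<0$, so it satisfies \eqref{eq:sign}. Put $\lambda=\rk G/\rk V$. By \eqref{eq:sum} and Bogomolov's inequality,
$$1\leq\Delta(w)=\lambda\Delta(G)+(1-\lambda)\Delta(Q)-\frac{\lambda(1-\lambda)}2D^2\leq\Delta(G)+\Delta(Q)-\frac{D^2}2.$$
Now \eqref{eq:RR} gives
$$\chi(G,Q)\leq-\tfrac12\rk(G)\rk(Q)\,K_S\cdot D<0.$$
Let $V'$ and $U$ be given by Lemma~\ref{lem:reverse}.

\textit{Step 3: The new sheaf is less unstable.}
Let $N\subset V'$. Over $U$, it is an extension of a subsheaf of $G$ by a subsheaf of $Q$. Extend these to subsheaves $N_G\subset G$ and $N_Q\subset Q$. Then $d(N)=d(N_G)+d(N_Q)\leq0$, so $V'$ is $\mu_{B_s}$-semistable. If $d(N)=0$, both terms vanish, and \eqref{eq:negative} gives
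$$\theta(N)=\theta(N_G)+\theta(N_Q)\leq m.$$
Equality requires $N_Q=0$ and $\theta(N_G)=m$. In that case $\rk N\leq\rk G$. If the ranks were equal, $G/N_G$ would be a torsion sheaf of $H$-degree zero, hence of finite length. Then $N$ would split the extension on a cofinite open set, which is impossible.

Thus $(m(V'),q(V'))<(m(V),q(V))$, a contradiction.
\end{proof}

\begin{prop}\label{prop:persist}
Let $0\leq s\leq u\leq1$ be rational. A $B_s$-semistable character $w$ with $\Delta(w)\geq1$ is $B_u$-semistable.
\end{prop}

\begin{proof}
We may assume that $s<1$ and, after one application of Lemma~\ref{lem:onewall}, that $s>0$. Take a sheaf $V$ given by that lemma, and let $[s,s']\subset[s,1]$ be the largest interval on which it is semistable. Then $s'>s$.

If $s'<1$, then by Sec.~\ref{subsec:walls} it is rational, and some $N\subset V$ has $\mu_{B_{s'}}(N)=\mu_{B_{s'}}(V)$ and $\mu_H(N)>\mu_H(V)$. So $B_{s'}$ lies on a wall for $w$ which does not contain $H$. Only finitely many points of the compact segment from $B_s$ to $H$ lie on such walls. We apply Lemma~\ref{lem:onewall} at $s'$ and continue, reaching $H$ in finitely many steps.
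\end{proof}

\subsection{Moving several characters}
A \emph{$B$-configuration} is a sequence $w_1,\dots,w_b$ of $B$-semistable characters with $\Delta(w_i)\geq1$ and $\mu_B(w_1)\geq\dots\geq\mu_B(w_b)$. A \emph{coarsening} of a sequence is obtained by dividing it into runs of consecutive terms and adding up each run.

\begin{prop}\label{prop:transport}
Under the hypothesis \eqref{eq:direction}, every $B$-configuration has a coarsening which is an $H$-configuration.
\end{prop}

\begin{proof}
We prove this for $B_s$-configurations, for all rational $s\in[0,1]$, by induction on $b$. If the $H$-slopes are weakly decreasing, we are done by Proposition~\ref{prop:persist}.

Otherwise, let $u\geq s$ be the first value at which two neighbors $w_i,w_{i+1}$ have equal $B_u$-slope. It is rational and less than $1$. By Proposition~\ref{prop:persist}, our sequence is a $B_u$-configuration. Taking a direct sum shows that $w_i+w_{i+1}$ is $B_u$-semistable. Its discriminant is at least $1$, by \eqref{eq:sum} and the Hodge index theorem. Merging the two terms therefore gives a shorter $B_u$-configuration.
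\end{proof}

\subsection{Gieseker semistability}
The following statement does not use \eqref{eq:direction}.

\begin{prop}\label{prop:gieseker}
Let $v$ be an $H$-semistable character with $\Delta(v)\geq1$, where $H$ is ample and lies on no wall for $v$. Then there is a Gieseker semistable sheaf of character $v$.
\end{prop}

\begin{proof}
Let $V$ be $\mu_H$-semistable of character $v$. Every subsheaf $N$ of the same $H$-slope has $\nu(N)=\nu(v)$. On these subsheaves,
$$\theta(N):=\chi(N)-\frac{\rk N}{r}\chi(v)=\rk(N)\bigl(\Delta(v)-\Delta(N)\bigr)$$
is bounded above. Define $m(V)$ and $q(V)$ as in Lemma~\ref{lem:onewall}, using these subsheaves and this $\theta$, and choose $V$ to minimize the pair. If $m(V)=0$, then $V$ is Gieseker semistable.

Otherwise, define $G$ and $Q$ as in Step 1. Then $\nu(G)=\nu(Q)$, $\Delta(G)\geq0$ and $\Delta(Q)>\Delta(v)\geq1$. So $\chi(G,Q)<0$, and there is a nonsplit extension $0\to Q\to V'\to G\to0$ on $S$. Step 3 applies with $U=S$. In its last case, $N_G\subset G$ has finite colength and the same Euler characteristic as $G$, so $N_G=G$ and the extension splits on $S$. We reach the same contradiction.
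\end{proof}

\section{The Existence Theorem}\label{sec:existence}

In this section, we construct the morphism $\rho:X\to Y$ and prove Theorem~\ref{thm:main} and Corollary~\ref{cor:delaunay}.

\subsection{The path of polarizations}\label{subsec:mmp}
Start with $(X_0,H_0)=(X,H)$. Given $(X_j,H_j)$, let $t_j>0$ be the largest number such that $H_j+t_jK_{X_j}$ is nef. It is rational, and this divisor is semiample, by the rationality and basepoint-free theorems \cite[Thms.~3.5 and 3.3]{KM}. Consider the associated contraction. The contracted curves are $K$-negative.

If the contraction is birational, these curves are $(-1)$-curves, and they are disjoint because their intersection form is negative definite. We get a morphism $\rho_j:X_j\to X_{j+1}$ to a smooth surface and an ample $\QQ$-divisor $H_{j+1}$ with
\begin{equation}\label{eq:step}
H_j=\rho_j^*H_{j+1}-t_jK_{X_j}.
\end{equation}
The Picard rank drops, so the process ends at a surface $X_m$ whose contraction is not birational. There are three cases.

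\begin{enumerate}
\item The image is a point and $X_m=\PP^2$.
\item The image is a point and $X_m$ is another del Pezzo surface. Choose a morphism $X_m\to\PP^1$ with general fiber $\PP^1$, and let $F$ be its fiber class.
\item The image is $\PP^1$. The general fiber is $\PP^1$, and we let $F$ be its class.
\end{enumerate}
In case (1), put $Y=X_m$. In cases (2) and (3), we have
\begin{equation}\label{eq:last}
H_m=\alpha F-t_mK_{X_m},\qquad\alpha\geq0,
\end{equation}
and we contract $(-1)$-curves in fibers until we reach a Hirzebruch surface $Y$. This defines $\rho:X\to Y$ and $A$. Our results hold for any of the choices made.

\subsection{Blocks}
Let $v_i$ be a block of rank $r_i$. Write the exceptional part of $c_1(v_i)$ as a sum of $r_i$ balanced divisors $\Gamma_{ia}\in\bigoplus\ZZ e_k$. Then
\begin{equation}\label{eq:block}
v_i=\rho^*\bar v_i+\sum_{a=1}^{r_i}\bigl(\ch\OO(\Gamma_{ia})-1\bigr)
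\end{equation}
for a character $\bar v_i$ on $Y$. By \eqref{eq:variance}, $\Delta(\bar v_i)=\Delta(v_i)-\beta(\nu(v_i))\geq0$.

A single block is a block decomposition, and we will see in \eqref{eq:abel} that a character with a block decomposition has $\Delta\geq0$. So $\Delta_H(r,c)$ is well defined.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Let $V$ be $\mu_H$-semistable. Take its Harder--Narasimhan filtration with respect to $A$. This is induced by the usual filtration on $\PP^2$ or on the generic fiber, according to the case. The factors have decreasing $A$-slopes, which are integers in the second case. By Lemma~\ref{lem:blowup}(1), their characters are blocks. The partial sums are characters of subsheaves of $V$, so their $H$-slopes are at most $\mu_H(V)$. Thus $\ch V$ has a block decomposition.

(2) Take a block decomposition realizing $\Delta_H(r,c)$. Subtract $r_i$ from $\ch_2$ of the $i$th block, for every $i$. This raises the discriminant of each block, and of the sum, by $1$. After lowering $\ch_2$ of one block further if necessary, we have a block decomposition $v=v_1+\dots+v_b$ with $\Delta(\bar v_i)\geq1$ for all $i$.

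Define characters $v_i^{(j)}$ on $X_j$ by the formula \eqref{eq:block}, pulling $\bar v_i$ back to $X_j$ and pushing the $\Gamma_{ia}$ forward to $X_j$. We claim that, for every $j$, the sequence $(v_i^{(j)})$ has a coarsening which is an $H_j$-configuration. We use descending induction on $j$.

Suppose that $j=m$. If $X_m=\PP^2$, every character with $\Delta\geq1$ is semistable by the theorem of Dr\'ezet and Le Potier \cite{DLP}. So the $\bar v_i$ form an $H_m$-configuration.

Otherwise, let $\sigma$ be a section of $Y\to\PP^1$. Since $\bar v_i$ has integral slope on the fibers, $c_1(\bar v_i)=r_iq\sigma+q'F$ for some integers $q$ and $q'$. The bundle $\OO(q\sigma)^{r_i-1}\oplus\OO(q\sigma+q'F)$ is $\mu_F$-semistable of discriminant zero. By elementary modifications, $\bar v_i$ is $F$-semistable. By Lemma~\ref{lem:blowup}(2), the $v_i^{(m)}$ form an $F$-configuration. The claim follows from \eqref{eq:last} and Proposition~\ref{prop:transport}.

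Now suppose that the claim holds for $j+1$. The pushforward of $\Gamma_{ia}$ to $X_j$ is the sum of the pullback of its pushforward to $X_{j+1}$ and a $\rho_j$-exceptional divisor $\Gamma'_{ia}$. These two divisors are orthogonal, so
$$v_i^{(j)}=\rho_j^*v_i^{(j+1)}+\sum_a\bigl(\ch\OO(\Gamma'_{ia})-1\bigr).$$
Apply Lemma~\ref{lem:blowup}(2) to each run of the coarsening on $X_{j+1}$. It shows that the same coarsening of $(v_i^{(j)})$ is a $\rho_j^*H_{j+1}$-configuration. The claim for $j$ follows from \eqref{eq:step} and Proposition~\ref{prop:transport}.

For $j=0$, we obtain $H$-semistable characters $w_1,w_2,\dots$ with sum $v$ and weakly decreasing $H$-slopes. Since $w_1$ is a partial sum of the $v_i$, we have $\mu_H(w_1)\leq\mu_H(v)$. Hence all the slopes are equal, and a direct sum gives a $\mu_H$-semistable sheaf of character $v$. The last assertion is Proposition~\ref{prop:gieseker}.
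\end{proof}

\subsection{The Delaunay bound}\label{subsec:delaunay}
Put $x=p(\nu)$. If $x=\sum\lambda_ix_i$ is a convex combination of points of $\Lambda$, then
\begin{equation}\label{eq:sphere}
\sum\lambda_i\|x_i-x\|^2=\sum\lambda_i\|x_i-o\|^2-\|x-o\|^2\geq2\delta_H(\nu).
\end{equation}
Equality holds when the $x_i$ are vertices of the chosen Delaunay cell. In particular, $\delta_H(\nu)$ does not depend on that choice.

\begin{proof}[Proof of Corollary~\ref{cor:delaunay}]
Let $v=\sum v_i$ be a block decomposition, and let $\nu=\nu(v)$. Put $N_{ia}=\rho^*\nu(\bar v_i)+\Gamma_{ia}$. These $r$ classes have average $\nu$. They lie in $\NS(X)+\QQ A$, so $p(N_{ia})\in\Lambda$. By \eqref{eq:sum} and \eqref{eq:variance},
$$2r\Delta(v)\geq-\sum_{i,a}(N_{ia}-\nu)^2.$$
Write $N_{ia}-\nu=y_{ia}+z_{ia}A$ with $y_{ia}\in H^\perp$. The number $d_i=(N_{ia}-\nu)\cdot A$ equals $\mu_A(v_i)-\mu_A(v)$, and
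$$-(N_{ia}-\nu)^2=\|y_{ia}\|^2-2z_{ia}d_i+z_{ia}^2A^2.$$
Let $s_j=\sum_{i\leq j}\sum_az_{ia}$. Definition~\ref{def:block} says that $s_j\leq0$ and $d_j\geq d_{j+1}$, and we have $s_b=0$. Since $A^2\geq0$, summation by parts gives
\begin{equation}\label{eq:abel}
2r\Delta(v)\geq\sum_{i,a}\|y_{ia}\|^2+2\sum_{j<b}|s_j|(d_j-d_{j+1}).
\end{equation}
By \eqref{eq:sphere}, $\Delta(v)\geq\delta_H(\nu)$. The first assertion now follows from Theorem~\ref{thm:main}(1).

Conversely, let $\nu$ be rational. Write $x=\sum\lambda_ix_i$, where the $x_i$ are vertices of the Delaunay cell and the $\lambda_i$ are positive rational numbers with sum one. The classes $N_i=\nu-x+x_i$ lie in $\NS(X)+\QQ A$ and have the same $H$-degree as $\nu$. For sufficiently divisible $r$, each
$$v_i=r\lambda_i\left(1,N_i,\tfrac12N_i^2\right)$$
is a character. It is a block, because $N_i\cdot e_k\in\ZZ$ for all $k$, and $N_i\cdot A\in\ZZ$ when $A$ is a fiber. Ordered by $A$-slope, the $v_i$ form a block decomposition of a character of discriminant $\delta_H(\nu)$. So $\Delta_H(r,r\nu)=\delta_H(\nu)$, and Theorem~\ref{thm:main}(2) finishes the proof.
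\end{proof}

Inequality \eqref{eq:abel} also makes the computation of $\Delta_H(r,c)$ finite. The sum of two blocks of equal $A$-slope is a block, by the variance bound following Lemma~\ref{lem:blowup}. So we may assume that $d_j-d_{j+1}\geq1/r^2$ for all $j$. An upper bound for $\Delta(v)$, such as the one given by a single block, then bounds all the $y_{ia}$ and $s_j$. This leaves finitely many possibilities for the ranks and first Chern classes of the blocks.

\section{Sheaves of Rank Two}\label{sec:ranktwo}

In this section, we prove Theorem~\ref{thm:ranktwo}. Write $D\in\mathcal D$ as $y+zF$ with $y\in H^\perp$. Then $z\leq0$, so
\begin{equation}\label{eq:bounded}
8\Delta(v)\geq-D^2=\|y\|^2-2z\,D\cdot F\geq\|y\|^2.
\end{equation}
Hence $D\cdot F=y\cdot F$ is bounded on $\mathcal D$. To each $D\in\mathcal D$ we associate the line bundles $L_1=(c+D)/2$ and $L_2=(c-D)/2$. An extension
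\begin{equation}\label{eq:ext}
0\to L_1\to V\to L_2\otimes I_Z\to0
\end{equation}
has character $v$ exactly when $Z$ has length $|Z|=(8\Delta(v)+D^2)/4$. This number is a nonnegative integer.

\begin{proof}[Proof of Theorem~\ref{thm:ranktwo}]
Suppose that $V$ is $\mu_H$-semistable of character $v$. The filtration \eqref{eq:flag} presents $V$ in the form \eqref{eq:ext} for some $D\in\mathcal D$, so $\mathcal D$ is nonempty.

Suppose that $D'\in\mathcal D$ is rigid and $D'\cdot F\geq D\cdot F$. Let $G$ be the line bundle $(c-D')/2$. Then $v=\ch G+\ch G(D')$, and so
$$\chi(G,V)=1+\chi(\OO(D'))=1.$$
We have $\Hom(G,V)=0$, because $\mu_H(G)>\mu_H(V)$. Both $L_1$ and $L_2$ have $F$-degree at least $G\cdot F$, which exceeds $(G+K_X)\cdot F$. Therefore $\Ext^2(G,V)=\Hom(V,G\otimes K_X)^*=0$. Then $\chi(G,V)\leq0$, a contradiction. This proves that the condition is necessary.

Now assume the condition. Among the classes maximizing $D\cdot F$ on $\mathcal D$, choose $D$ with $D\cdot H$ as large as possible. Choose any $Z$ of the appropriate length. If $D\cdot H=0$, the split extension \eqref{eq:ext} is semistable.

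Suppose that $D\cdot H<0$. Then $h^0(\OO(D))=0$, and $h^2(\OO(D))=0$ because $(K_X-D)\cdot F<0$. So $\chi(\OO(D))\leq0$. As $D$ is not rigid,
$$\chi(L_2\otimes I_Z,L_1)=\chi(\OO(D))-|Z|<0.$$
Thus there is a nonsplit extension \eqref{eq:ext}. We claim that it is semistable.

If not, there is a saturated line bundle $G\subset V^{**}$ with $\mu_H(G)>\mu_H(V)>\mu_H(L_1)$. The map $V^{**}\to L_2$ has kernel $L_1$, so it is nonzero on $G$. Hence $G=L_2(-C)$ for an effective divisor $C$. If $C=0$, then $L_1$ is a direct summand of $V^{**}$, and the retraction restricts to a splitting of \eqref{eq:ext}. So $C\neq0$.

Consider $D'=c-2G=D+2C$. It satisfies $D\cdot H<D'\cdot H<0$ and $D'\cdot F\geq D\cdot F$. The inequality $c_2(V)\geq c_2(V^{**})\geq G\cdot(c-G)$ says that $D'^2\geq-8\Delta(v)$. Thus $D'\in\mathcal D$, contradicting the choice of $D$.
\end{proof}

\section{Examples}\label{sec:examples}

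In this section, we evaluate the bounds on some blowups of the plane and check that the constants are optimal. We write $\ell$ for the pullback of a line.

\subsection{Homogeneous polarizations}
Let $X$ be a blowup of $\PP^2$ at $n\geq1$ distinct points, and suppose that $H=t\ell-\sum e_k$ is ample, with $t>3$. Since $H+K_X=(t-3)\ell$, we have $Y=\PP^2$ and $A=\ell$.

A character with $c_1\in\ZZ\ell$ and $\Delta\geq0$ is a block. Hence every character of positive rank with $c_1\in\ZZ\ell$ and $\Delta\geq1$ is $H$-semistable. This holds for any number of points, and however close $H$ is to the boundary of the ample cone.

For other slopes, the threshold depends strongly on $t$. The lattice $\Lambda$ is $\ZZ^n$, with
$$\|m\|^2=\sum m_k^2-\frac1{t^2}\Bigl(\sum m_k\Bigr)^2\geq\Bigl(1-\frac n{t^2}\Bigr)\sum m_k^2.$$
Let $\nu\in\frac12\sum e_k+\QQ\ell$. The displayed inequality shows that $(0,\dots,0)$ and $(1,\dots,1)$ are lattice points nearest to their midpoint $p(\nu)$. Therefore
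$$\delta_H(\nu)=\frac n8\Bigl(1-\frac n{t^2}\Bigr).$$
The infimum of the discriminants of semistable sheaves of total slope $\nu$ lies between this number and this number plus one. It is close to $n/8$ for large $t$, and it is at most $2$ once $H^2\leq8$.

\subsection{Sharpness of the constants}
Line bundles attain the bound $\Delta\geq\delta_H(\nu)$. On $\PP^2$, we have $\delta_H=0$. A semistable sheaf of slope $-\epsilon$, with $0<\epsilon<1$, has $h^0=h^2=0$. By \eqref{eq:RR}, it satisfies $\Delta\geq(1-\epsilon)(2-\epsilon)/2$. This tends to $1$ as $\epsilon\to0$. So the constant $1$ in Theorem~\ref{thm:main} and Corollary~\ref{cor:delaunay} cannot be replaced by a smaller one.

\subsection{A rank two example}
Let $X$ be any blowup of $\PP^2$ at ten points on which $H=t\ell-\sum e_k$ is ample, so that $t>\sqrt{10}$. Take $r=2$, $c_1=K_X$ and $c_2=0$. Then $8\Delta=1$. For very general points, this character is among those studied in \cite{CH2}.

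Let $F=\ell-e_1$, and write $D\in\mathcal D$ as $a\ell-\sum m_ke_k$. All the coefficients are odd, so $D^2\equiv-1\pmod8$. By \eqref{eq:bounded}, $D^2=-1$. Thus $\sum m_k^2=a^2+1$ and $|m_1|<|a|$, and $D\cdot F\geq0$ forces $a>0$. The condition $D\cdot H\leq0$ now gives
$$\sum_{j<k}(m_j-m_k)^2=10(a^2+1)-\Bigl(\sum m_k\Bigr)^2<10.$$
If the $m_k$ were not all equal, the left side would be at least $36$. So they have a common value $m>0$, and $a^2-10m^2=-1$. The solutions are
$$(a,m)=(3,1),\ (117,37),\ (4443,1405),\ \dots,$$
and such a class lies in $\mathcal D$ exactly when $t\leq10m/a$. These bounds decrease along the sequence, while $D\cdot F=a-m$ increases. Since $\chi(\OO(D))=(1+3a-10m)/2$, only the first class can be rigid. It is rigid exactly when $t<10/3$.

By Theorem~\ref{thm:ranktwo}, a $\mu_H$-semistable sheaf with these invariants exists if and only if $t=10/3$ or $t\leq370/117$. At $t=10/3$, one such sheaf is $\OO\oplus\OO(K_X)$. No hypothesis on the points is needed beyond the ampleness of $H$.

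\end{document}
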